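\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Bier}{Bier}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Twisted cubes and nonrealizable central symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holleben and Yang found neighborly centrally symmetric Bier spheres that are polytopal, although no centrally symmetric polytope realizes them. Their realizations come from a computer search. We give a short proof by hand that works in all dimensions at once: multiply a twisted $3$-cube by an ordinary cube and cut the product with a hyperplane. For every $d\ge5$ this yields a cs $\lfloor (d-1)/2\rfloor$-neighborly simplicial $d$-polytope with a nonrealizable central symmetry and a noncontractible realization space. A separate argument shows that this neighborliness is optimal. In particular, the assertion that cs-neighborly examples exist for all $d\ge5$ is true for odd $d$ and false for even $d$.
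\end{abstract}

\maketitle

\section{Introduction}

In 1971, Mani~\cite{Mani} proved that a $3$-polytope can always be realized so that all of its combinatorial symmetries become geometric. In 1984, Bokowski, Ewald and Kleinschmidt~\cite{BEK} showed that this fails one dimension higher. They found a simplicial $4$-polytope whose boundary is a \emph{centrally symmetric} (cs) sphere that is not \emph{cs-polytopal}, meaning that it is not the boundary of any polytope $P$ with $P=-P$.

In 1992, Bier associated a simplicial sphere with every simplicial complex other than a full simplex, see~\cite[Section 5.6]{Mat}. Bj\"orner et al.~\cite{BPSZ} observed that self-dual complexes give cs spheres, many of them highly neighborly. Bier spheres of threshold complexes are polytopal~\cite{JTZ}, but most Bier spheres are not, and an explicit nonpolytopal one was recently given in~\cite{FL}.

In 2026, Holleben and Yang~\cite{HY} used Bier spheres to produce cs-neighborly spheres that are polytopal but not cs-polytopal. Their proof has four ingredients. Centrally symmetric Gale diagrams exclude symmetric realizations. Numerical optimization, certified by computer, supplies convex realizations in finitely many dimensions. A lemma on suspensions reaches the other dimensions, and Smith theory shows that the realization spaces are not contractible.

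Our first result, proved in Section~\ref{s:main}, needs none of these. Its only calculation is to substitute four integer points into three inequalities.

\begin{theorem}\label{t:main}
For every $d\ge5$ there is a cs $\lfloor (d-1)/2\rfloor$-neighborly Bier $(d-1)$-sphere on $2(d+1)$ vertices that is polytopal but not cs-polytopal. Its realization space is not contractible.
\end{theorem}

A cs $(d-1)$-sphere is called \emph{cs-neighborly} if it is cs $\lfloor d/2\rfloor$-neighborly. Thus our spheres are cs-neighborly for odd $d$, and they fall short by one for even $d$. Our second result, proved in Section~\ref{s:even}, shows that this is unavoidable, whatever the number of vertices.

\begin{theorem}\label{t:even}
Let $d\ge6$ be even. A polytopal cs-neighborly $(d-1)$-sphere is either the boundary of the $d$-dimensional cross-polytope or the Bier sphere of $\{A\subseteq[d+1] : |A|\le d/2\}$. In both cases it is cs-polytopal.
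\end{theorem}

\begin{remark}\label{r:compare}
Theorem~\ref{t:main} alone contains Theorems 1.1 and 1.2 of~\cite{HY}, except for two cases in which the printed statements are false.
\begin{enumerate}
\item Theorem 1.1 of~\cite{HY} asserts that there are cs $k$-neighborly Bier $(n-2)$-spheres on $2n$ vertices that are not cs-polytopal, for even $n\ge6$ and $2\le k\le n/2$. For $k\le n/2-1$, which is the range treated by the proof there, take $d=n-1$ in Theorem~\ref{t:main}. The endpoint $k=n/2$ is impossible, see Section~\ref{s:bier}.
\item Theorem 1.2 of~\cite{HY} asserts that some cs-neighborly Bier spheres are polytopal but not cs-polytopal, that cs-neighborly $(d-1)$-spheres of this kind exist for all $d\ge5$, and that their realization spaces are not contractible. The suspensions used there preserve cs $k$-neighborliness for a fixed $k$, so they give cs $2$-neighborly examples for all $d\ge5$, but not cs-neighborly ones. Theorem~\ref{t:main} strengthens this conclusion for all $d$ and proves the printed statement for every odd $d$. Theorem~\ref{t:even} disproves the printed statement for every even $d$.
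\end{enumerate}
We neither use nor reprove the computational result of~\cite{HY} that Bier spheres with at most $12$ vertices are polytopal.
\end{remark}

We close with some questions in Section~\ref{s:future}.

\section{Preliminaries}

\subsection{Simplicial spheres and polytopes}
A simplicial sphere $S$ is \emph{cs} if it has a simplicial involution $v\mapsto\bar v$ that maps no nonempty face to itself. We write $\bar A=\{\bar v: v\in A\}$ and call $A$ \emph{antipode-free} if $A\cap\bar A=\emptyset$. All faces of $S$ are antipode-free. The sphere is \emph{cs $k$-neighborly} if all antipode-free sets of at most $k$ vertices are faces. For $k\ge2$ the antipodal pairs are then exactly the nonedges, so the involution is unique.

A \emph{realization} of a $(d-1)$-sphere $S$ is a placement of its vertices in $\R^d$ whose convex hull is a simplicial polytope with boundary complex $S$. If one exists, $S$ is \emph{polytopal}. The \emph{realization space} $\cR(S)$ consists of the realizations modulo affine transformations. We refer to~\cite{Zie} for basic facts on polytopes.

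\subsection{Bier spheres}\label{s:bier}
Let $\Delta$ be a simplicial complex on $[n]$ with $\emptyset\in\Delta$ and $[n]\notin\Delta$. For $I\subseteq[n]$ put $x_I=\{x_i:i\in I\}$ and $y_I=\{y_i:i\in I\}$. The \emph{Bier sphere} of $\Delta$ is the $(n-2)$-sphere
\[
\Bier(\Delta)=\{x_I\cup y_J \;:\; I\cap J=\emptyset,\ I\in\Delta,\ [n]\setminus J\notin\Delta\}.
\]
We call $\Delta$ \emph{self-dual} if it contains exactly one set from each complementary pair. In that case $x_I\cup y_J$ is a face precisely when $I$ and $J$ are disjoint members of $\Delta$. Hence $x_i\leftrightarrow y_i$ is a central symmetry, and the sphere is cs $k$-neighborly if $\Delta$ contains all sets of size $k$, as noted in~\cite[Section 6]{BPSZ}.

For any $\Delta$, the pairs $\{x_i,y_i\}$ are nonfaces, and $x_A$ and $y_{[n]\setminus A}$ are never both faces. So for even $n\ge 4$, no Bier $(n-2)$-sphere on $2n$ vertices is cs $(n/2)$-neighborly.

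\section{Nonrealizable central symmetries}\label{s:main}

Fix $n=d+1\ge6$, put $m=\lfloor n/2\rfloor$, and define
\[
\Delta_n=\bigl\{A\subseteq[n] \;:\; |A\cap[2m]|<m,\ \text{ or }\ |A\cap[2m]|=m \text{ and } |A\cap[3]| \text{ is even}\bigr\}.
\]
This is a simplicial complex. It is self-dual because taking complements changes the parity of $|A\cap[3]|$. It contains all sets of size $m-1=\lfloor (d-1)/2\rfloor\ge2$. Therefore $\Bier(\Delta_n)$ is a cs $\lfloor (d-1)/2\rfloor$-neighborly $(d-1)$-sphere on $2n$ vertices. Theorem~\ref{t:main} follows from Propositions~\ref{p:poly}, \ref{p:noncs} and~\ref{p:space} below.

\subsection{Polytopality}
Let $Q\subset\R^n$ be a polytope combinatorially equivalent to the $n$-cube, with its pairs of opposite facets labeled $x_i,y_i$. For $A\subseteq[n]$, let $v_A$ be the vertex lying on $x_i$ for $i\in A$ and on $y_i$ for $i\notin A$. For the standard cube, the next lemma is a dual form of the realization of threshold complexes in~\cite{JTZ}. We will apply it to a cube that is not standard.

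\begin{lemma}\label{l:slice}
Let $h$ be a linear function with $h(v_A)<0$ for $A\in\Delta$ and $h(v_A)>0$ for $A\notin\Delta$. Then $Q\cap\{h=0\}$ is a simple polytope whose dual has boundary complex $\Bier(\Delta)$.
\end{lemma}

\begin{proof}
The hyperplane meets the simple polytope $Q$ and misses its vertices, so the section is simple. The boundary complex of its dual consists of the sets of facets of $Q$ that have a common point on the hyperplane. The facets in $x_I\cup y_J$ have a common point only if $I\cap J=\emptyset$, and then they intersect in the face with vertices $v_A$, $I\subseteq A\subseteq[n]\setminus J$. This face meets the hyperplane if and only if some of these sets $A$ lie in $\Delta$ and some do not. That happens exactly when $I\in\Delta$ and $[n]\setminus J\notin\Delta$.
\end{proof}

\begin{proposition}\label{p:poly}
The sphere $\Bier(\Delta_n)$ is polytopal.
\end{proposition}

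\begin{proof}
Reading indices modulo $3$, consider the twisted cube
\[
T=\{t\in\R^3 \;:\; 5|t_i|\le 30+t_{i+1}-t_{i-1}\ \text{ for } i=1,2,3\}.
\]
Label the inequality for $5t_i$ by $x_i$ and the one for $-5t_i$ by $y_i$. On $T$ we have $5\max|t_i|\le30+2\max|t_i|$. Thus $\max|t_i|\le10$, all right-hand sides are positive, and $x_i$ and $y_i$ are never tight together. So $T$ is a polytope, and at each vertex exactly one inequality from each pair is tight. Each of the eight resulting linear systems is strictly diagonally dominant, and hence has a unique solution. Up to cyclic shifts, the solutions are as follows.
\[
\begin{array}{c|cccc}
A & \emptyset & \{3\} & \{1,2\} & \{1,2,3\}\\ \hline
v_A & (-6,-6,-6) & (-3,-8,7) & (8,3,-7) & (6,6,6)\\
t_1+t_2+t_3 & -18 & -4 & 4 & 18
\end{array}
\]
Each of them satisfies $5|t_i|=30+t_{i+1}-t_{i-1}$ for all $i$, and so lies in $T$. Therefore $T$ is a combinatorial cube.

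Now let $Q=T\times[-5,5]^{n-3}$, where for $i\geq4$ the facets $t_i=5$ and $t_i=-5$ are labeled $x_i$ and $y_i$. Let $h(t)=t_1+\dots+t_{2m}$. The sums in the table differ from the corresponding sums $-15,-5,5,15$ for $[-5,5]^3$ by $-3,1,-1,3$. Hence
\[
h(v_A)=10\bigl(|A\cap[2m]|-m\bigr)+\delta_{|A\cap[3]|},\qquad (\delta_0,\delta_1,\delta_2,\delta_3)=(-3,1,-1,3).
\]
This is negative for $A\in\Delta_n$ and positive otherwise, so Lemma~\ref{l:slice} applies.
\end{proof}

\subsection{Non-cs-polytopality}
Inequality~\eqref{e:half} below is a special case of the criterion of McMullen and Shephard~\cite{MS}, on which the argument in~\cite{HY} also rests. We derive it directly, and then contradict it with what the theory of voting games calls a trade~\cite{TZ}.

\begin{proposition}\label{p:noncs}
The sphere $\Bier(\Delta_n)$ is not cs-polytopal.
\end{proposition}

\begin{proof}
Suppose it is realized by a polytope $P=-P$ in $\R^{n-1}$. The only nonedges are the pairs $\{x_i,y_i\}$, so $x_i$ and $y_i$ sit at opposite points $p_i$ and $-p_i$. Choose a nontrivial linear relation $\sum_i w_ip_i=0$.

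Let $A\in\Delta_n$ be nonempty. The vertices $x_i$ with $i\in A$, $w_i\ge0$, together with the vertices $y_i$ with $i\in A$, $w_i<0$, form a face. Take a linear function $\varphi$ that equals $1$ on this face and is less than $1$ at all other vertices. Then $|\varphi(p_i)|<1$ for $i\notin A$, and
\[
\sum_{i\in A}|w_i|=-\sum_{i\notin A}w_i\varphi(p_i)\le\sum_{i\notin A}|w_i|.
\]
Equality would force $w$ to vanish outside $A$, and then on $A$ too. Hence
\begin{equation}\label{e:half}
\sum_{i\in A}|w_i|<\frac12\sum_{i=1}^n|w_i|.
\end{equation}
Split $\{7,\dots,n\}$ into two sets $X$ and $Y$, each containing $m-3$ elements of $[2m]$. The four sets
\[
\{4,5,6\}\cup X,\qquad \{2,3,4\}\cup X,\qquad \{1,3,5\}\cup Y,\qquad \{1,2,6\}\cup Y
\]
belong to $\Delta_n$ and cover each element of $[n]$ exactly twice. Adding their inequalities~\eqref{e:half} gives $2\sum|w_i|<2\sum|w_i|$, a contradiction.
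\end{proof}

\subsection{Noncontractible realization spaces}
The next statement is proved in~\cite{HY} by Smith theory, following an observation attributed there to Mn\"ev. We keep the same involution and finish with a standard covering space argument.

\begin{proposition}\label{p:space}
If a cs sphere $S$ is polytopal but not cs-polytopal, then $\cR(S)$ is not contractible.
\end{proposition}

\begin{proof}
A facet and one further vertex form an affine basis in every realization. Fixing their positions identifies $\cR(S)$ with an open subset of a Euclidean space. Exchanging the labels $v$ and $\bar v$ for all $v$ defines a continuous involution of $\cR(S)$.

A fixed point would give a realization $P$ and an affine involution $f$ with $f(v)=\bar v$ for all vertices $v$. The map $f$ fixes the barycenter of the vertices. If it fixed another point, it would fix a line through the barycenter, hence a point of $\partial P$, and it would preserve the smallest face containing that point. This is impossible, so $f$ is the reflection in the barycenter. But then $S$ is cs-polytopal.

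The involution is therefore free. If $\cR(S)$ were contractible, the quotient would be a finite-dimensional manifold of type $K(\Z_2,1)$. It would be homotopy equivalent to $\R P^\infty$, which has nonzero mod $2$ homology in every degree. This is absurd.
\end{proof}

\section{Polytopal cs-neighborly spheres for even $d$}\label{s:even}

This section proves Theorem~\ref{t:even}, and it is not needed for Theorem~\ref{t:main}. For comparison, McMullen and Shephard~\cite{MS} showed that a cs $d$-polytope with at least $2(d+2)$ vertices is at most cs $\lfloor(d+1)/3\rfloor$-neighborly, and Pfeifle~\cite{Pf} proved nonpolytopality for a family of cs-neighborly spheres of Novik and Zheng~\cite{NZ}. Here the sphere is arbitrary, and its realization is not assumed to be symmetric.

Let $d=2k$ with $k\ge3$, and let $S$ be a cs $k$-neighborly $(d-1)$-sphere on $2n$ vertices, realized by $P\subset\R^d$. After a perturbation, any $d+1$ vertices of $P$ are affinely independent. The antipode-free sets form the boundary $\Diamond$ of an $n$-dimensional cross-polytope, and $S\subseteq\Diamond$. A sphere is never a proper subcomplex of a sphere of the same dimension. So $n\le d$ forces $S=\Diamond$, and we assume $n>d$ from now on. We write $A+v$ and $A-v$ for adding and removing an element.

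\subsection{Radon pairs and crossed sets}
Any $d+2$ vertices have an affine dependence, unique up to scaling, with no zero coefficient. Its positive and negative parts $(\rho,\tau)$ form a \emph{Radon pair}. Neither part is a face of $P$. So if both parts are antipode-free, then $|\rho|=|\tau|=k+1$.

The first lemma adapts the idea behind the rigidity of neighborly polytopes of even dimension~\cite{She,Stu}.

\begin{lemma}\label{l:link}
If $(\rho,\tau)$ is a Radon pair with antipode-free parts, then so is $(\bar\tau,\bar\rho)$.
\end{lemma}

\begin{proof}
Let $\rho$ and $\tau$ be any disjoint antipode-free sets of size $k+1$. Their boundaries are disjoint $(k-1)$-spheres in the $(2k-1)$-sphere $S$, and they bound the simplices $\conv\rho$ and $\conv\tau$ in the ball $P$. If $(\rho,\tau)$ is a Radon pair, these simplices meet transversally in one interior point of $P$. Otherwise they are disjoint. Thus $(\rho,\tau)$ is a Radon pair if and only if $\partial\rho$ and $\partial\tau$ have odd linking number in $S$. This condition is symmetric in $\rho$ and $\tau$, and it is preserved by every homeomorphism of $S$.
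\end{proof}

Call an antipode-free set $A$ \emph{crossed} if $\conv A\cap\conv\bar A\neq\emptyset$. For a crossed set $A$, let $\Lambda(A)$ be the polytope of affine dependences of $A\cup\bar A$ that are nonnegative on $A$, nonpositive on $\bar A$, and sum to $1$ on $A$. We identify a nonempty face of $\Lambda(A)$ with its \emph{pattern}, the pair of positive and negative supports of its relative interior points.

The vertices of $\Lambda(A)$ are the Radon pairs $(\rho,\tau)$ with $\rho\subseteq A$ and $\tau\subseteq\bar A$. The patterns are the componentwise unions of nonempty families of vertices. Moreover, enlarging the two parts of a pattern inside $A$ and $\bar A$ gives another pattern. Indeed, a Radon pair affinely spans $\R^d$, so further points can be given small coefficients of any prescribed signs.

\begin{lemma}\label{l:nerve}
The subcomplex $W\subseteq\Diamond$ of sets that are not crossed is homotopy equivalent to the $(d-1)$-sphere.
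\end{lemma}

\begin{proof}
For a vertex $v$, let $U_v$ be the open convex set of affine functions $\varphi$ on $\R^d$ with $\varphi(v)>0>\varphi(\bar v)$. By the separation theorem, the nerve of these sets is $W$. By the nerve theorem~\cite[Corollary 4G.3]{Hat}, $W$ is homotopy equivalent to their union $U$.

We claim that $U$ is the set of all $\varphi$ that take both signs on $P$. Suppose that such a $\varphi$ lies in no $U_v$. The vertices at which it vanishes are affinely independent. We may therefore perturb $\varphi$ so that it vanishes at no vertex, still takes both signs, and has the same sign at $v$ and $\bar v$ for every $v$. The subcomplex of $S$ induced on the positive vertices is a deformation retract of the open ball $\partial P\cap\{\varphi>0\}$, so its Euler characteristic is $1$. But its nonempty faces come in antipodal pairs, so its Euler characteristic is even. This proves the claim.

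For each nonzero linear part, the constant terms allowed in $U$ form a nonempty open interval that varies continuously. Hence $U$ is homotopy equivalent to $\R^d\setminus\{0\}$.
\end{proof}

Call a crossed set \emph{critical} if it has the smallest possible size. Crossed sets exist, because $\Diamond$ is an $(n-1)$-sphere with $n>d$, and so $W\ne\Diamond$.

\begin{lemma}\label{l:critical}
Critical sets have $d+1$ elements. If $C$ is critical and $v\notin C\cup\bar C$ is a vertex, then $C-a+v$ is critical for some $a\in C$.
\end{lemma}

\begin{proof}
Let $A$ be crossed. By Lemma~\ref{l:link}, the map $(\rho,\tau)\mapsto(\bar\tau,\bar\rho)$ is an involution on the patterns of $\Lambda(A)$. By Euler's relation, a polytope has an odd number of nonempty faces, counting itself. So the number of fixed patterns is odd. The fixed patterns are the pairs $(B,\bar B)$ with $B\subseteq A$ crossed. Thus $A$ has an odd number of crossed subsets, including $A$.

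Let $r\ge k+1$ be the size of the critical sets. It follows that every antipode-free set of size $r+1$ contains an even number of critical sets. This gives the second assertion. It also says that the indicator function $u$ of the critical sets is an $(r-1)$-cocycle on $\Diamond$ with coefficients in $\Z_2$.

This cocycle is a coboundary. For $r<n$, this holds because $H^{r-1}(\Diamond;\Z_2)=0$. For $r=n$, it holds because critical sets come in pairs $C,\bar C$, so that $u$ vanishes on the fundamental cycle. Write $u=\delta w$. Since $u$ vanishes on $W$, the cochain $w$ restricts to a cocycle on $W$. For a critical set $C$, the cycle $\partial C$ lies in $W$ and $w(\partial C)=u(C)=1$. Hence $H_{r-2}(W;\Z_2)\neq0$. As $r-2>0$, Lemma~\ref{l:nerve} gives $r-2=d-1$.
\end{proof}

\subsection{The classification}

\begin{lemma}\label{l:majority}
Let $C$ be critical. The proper faces of $P_C=\conv(C\cup\bar C)$ are exactly the antipode-free subsets of $C\cup\bar C$ with at most $k$ elements in $C$ and at most $k$ elements in $\bar C$.
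\end{lemma}

\begin{proof}
If $(\rho,\tau)$ is a vertex of $\Lambda(C)$, then $\rho\cup\bar\tau$ is a crossed subset of $C$, and so equals $C$. Hence every vertex has the form $(I+c,\bar J+\bar c)$ for a partition $C=I\sqcup\{c\}\sqcup J$ with $|I|=|J|=k$.

Fix such a vertex and let $v\in J$. The pattern $(I+c+v,\bar J+\bar c)$ involves $d+3$ points, so it is an edge of $\Lambda(C)$. By the form of the vertices, its other endpoint must be $(I+v,\bar J+\bar c)$. Similarly, $(I+c,\bar J+\bar v)$ is a vertex for every $v\in I$. In terms of partitions, we can exchange $c$ with any other element. Hence all such partitions occur.

Put $F=I\cup\bar J$. If two points $p$ and $q$ lie in different parts of a Radon pair on $F+p+q$, then they lie strictly on the same side of the hyperplane spanned by $F$. The Radon pairs above show this for $c$ and $\bar c$, for $v$ and $\bar c$ when $v\in J$, and for $c$ and $\bar v$ when $v\in I$. So all vertices of $P_C$ outside $F$ lie on one side, and $F$ is a facet.

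These sets $F$ are the facets of the $(d-1)$-sphere $\Bier(\{A\subseteq C:|A|\le k\})$, with $C$ and $\bar C$ as the $x$- and $y$-vertices. That sphere is contained in $\partial P_C$, and therefore equals it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:even}]
Let $C$ be critical. If $n=d+1$, then $P=P_C$, and Lemma~\ref{l:majority} identifies $S$ with the stated Bier sphere. By Lemma~\ref{l:slice}, this sphere is realized by the polar of the cs polytope $\{t\in[-1,1]^{d+1}:\sum t_i=0\}$.

Suppose that $n\ge d+2$, and pick a vertex $v\notin C\cup\bar C$. By Lemma~\ref{l:critical}, there are $a,b\in C$ such that
\[
C_1=C-a+v\qquad\text{and}\qquad C_2=C-b+\bar v
\]
are critical. We have $a\ne b$. Otherwise $P_{C_1}=P_{C_2}$, while by Lemma~\ref{l:majority} a set consisting of $v$ and $k$ elements of $C-a$ would be a face of $P_{C_2}$ but not of $P_{C_1}$.

Since $k\ge3$, the antipode-free set $\{\bar a,b,v\}$ is a face of $P$. It therefore lies in a facet $F$ of the simplicial polytope $\conv(C\cup\bar C\cup\{v,\bar v\})$. This polytope contains $P_C$, $P_{C_1}$ and $P_{C_2}$, so the vertices of $F$ belonging to any one of the three form a face of it. By Lemma~\ref{l:majority}, $F$ contains none of $a$, $\bar b$, $\bar v$. The remaining $2k-3$ vertices of $F$ thus lie in $D\cup\bar D$, where $D=C-a-b$. At least $k-1$ of them lie in $D$, or at least $k-1$ lie in $\bar D$. So $F$ has at least $k+1$ elements in $C_1=D+b+v$ or in $\bar C_2=\bar D+\bar a+v$. Both cases contradict Lemma~\ref{l:majority}.
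\end{proof}

\section{Future directions}\label{s:future}

The cube $T$ can be twisted in the opposite direction by exchanging $t_{i+1}$ and $t_{i-1}$ in its definition. This gives a second realization of the same sphere.

\begin{question}
Do the two twists lie in different connected components of $\cR(\Bier(\Delta_n))$?
\end{question}

The linking argument of Lemma~\ref{l:link} requires $d$ to be even, and Theorem~\ref{t:main} shows that odd $d$ behaves differently. Still, all of our examples have $2(d+1)$ vertices.

\begin{question}
For odd $d\ge5$, is there a polytopal cs-neighborly $(d-1)$-sphere with at least $2(d+2)$ vertices?
\end{question}

\end{document}
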